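\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\Oall}{\Omega^{\mathrm{all}}}
\newcommand{\Osome}{\Omega^{\mathrm{some}}}
\newcommand{\Onone}{\Omega^{\mathrm{none}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{The optimal lower bound for ranks of Mumford--Tate groups}
\author{Claude}
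\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$, we determine the largest dimension $g$ of a complex abelian variety which has pairwise non-isogenous simple factors and a Mumford--Tate group of rank $n$. This dimension has order of magnitude $n2^n$. In particular $n+\log_2(n-1)\geq\log_2 g+2$ for $n\geq5$, where the previous bound, due to Orr, had a term of order $\sqrt{n\log n}$ in place of the logarithm. For simple abelian varieties the largest dimension has order $\sqrt n\,2^n$, and we find it exactly for $n\geq28$. The same results hold for $\ell$-adic monodromy groups over number fields, without assuming the Mumford--Tate conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a non-zero abelian variety of dimension $g$. We call $A$ \emph{multiplicity-free} if, over an algebraically closed field, it is isogenous to a product of pairwise non-isogenous simple abelian varieties. Equivalently, its geometric endomorphism algebra $\End^0A$ is a product of division algebras. In this paper we find the largest possible $g$ for a multiplicity-free $A$ whose Mumford--Tate group has given rank. We solve the same problem for the $\ell$-adic monodromy groups of abelian varieties over number fields.

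For positive integers $k$ and $d$, put
\[
f(k,d)=\sum_{0\leq r_1,\dots,r_d\leq k}\frac{k}{\gcd(k,r_1,\dots,r_d)}\binom{k}{r_1}\cdots\binom{k}{r_d}.
\]
Let $B(1),\dots,B(6)$ be $4,8,32,46,152,256$. For $N\geq7$, let $B(N)$ be the largest of the numbers
\[
f(k,d)\quad(kd=N),\qquad f(k,d)+4\quad(kd=N-1),\qquad f(N-2,1)+18.
\]
Our main results are as follows.

\begin{theorem}\label{thm:main}
Let $A$ be a multiplicity-free abelian variety of dimension $g$. Let $n$ be the rank of its Mumford--Tate group or of its $\ell$-adic monodromy group. Then
\[ g\leq\tfrac12B(n-1). \]
For every $n\geq2$, equality holds for some multiplicity-free abelian variety over a number field whose Mumford--Tate group and $\ell$-adic monodromy groups all have rank $n$.
\end{theorem}

\begin{corollary}\label{cor:main}
In the situation of Theorem~\ref{thm:main}, suppose that $n\geq5$. Then $g\leq(n-1)(2^{n-2}-1)+1$, and equality is possible if and only if $n-1$ is prime. In particular
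\[ n+\log_2(n-1)\geq\log_2g+2. \]
On the other hand, for every $n \geq 2$ there is an example with $g\geq(n-2)2^{n-5}$.
\end{corollary}

\begin{theorem}\label{thm:simple}
In the situation of Theorem~\ref{thm:main}, suppose that $A$ is geometrically simple and $n\geq28$. Let $r$ be the largest integer less than $(n-1)/2$ and coprime to $n-1$. Then
\[ g\leq(n-1)\binom{n-1}{r}. \]
For every $n\geq28$, equality holds for some geometrically simple abelian variety over a number field whose Mumford--Tate group and $\ell$-adic monodromy groups all have rank $n$.
\end{theorem}

Ribet \cite{ribet} proved that $n\geq\log_2g+2$ for simple abelian varieties with complex multiplication. Orr \cite[Theorem~1.1]{orr} extended this to all $A$ with commutative endomorphism ring. For multiplicity-free $A$ he obtained
\[ n+\alpha(n)\sqrt{n\log n}\geq\log_2g+2, \]
where $\alpha(n)<2$ and $\alpha(n)\to1/\log2$ \cite[Theorem~1.2]{orr}. To our knowledge this was the best bound available. Orr suggested that $\alpha(n)$ might be replaced by a function tending to $0$, and he gave simple examples with $\log_2g=n+\frac12\log_2n+O(1)$.

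Corollary~\ref{cor:main} confirms his suggestion. It shows that the extremal varieties satisfy $\log_2g=n+\log_2n+O(1)$, so they are larger than his examples by a factor of order $\sqrt n$. Theorem~\ref{thm:simple} shows that his examples are exactly extremal among simple varieties when $n\geq28$ is even.\footnote{The example of \cite[\S5.2]{orr} comes from a division algebra of odd degree $N$. Its group of unitary similitudes is described there as a form of $\GL_N$, but has rank $N+1$, and we use the latter value.} We do not determine the exact maximum for simple varieties with $n<28$.

\medskip

The first values of the bound in Theorem~\ref{thm:main} are these:
\[
\begin{array}{c|ccccccccccc}
n&2&3&4&5&6&7&8&9&10&11&12\\ \hline
g&2&4&16&23&76&128&442&695&1792&2828&11254
\end{array}
\]
For small $N\geq7$ the largest term in the definition of $B(N)$ is $f(N,1)$, but this does not persist. Indeed $f(N,1)/(N2^N)$ is the mean of $1/\gcd(N,r)$ for binomially distributed $r$. This mean can be made arbitrarily small by taking $N$ divisible by many small primes, whereas $B(N)\geq(N-1)2^N/8$ for all $N$.

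\medskip

Orr's proof multiplies a bound for the number of characters of a maximal torus in $H^1(A)$ by a bound for their multiplicities. We keep both of his ingredients, but attach a multiplicity to each character and estimate the sum. The gain comes from the fact that the group is generated by the conjugates of a \emph{single} cocharacter, which prevents simple factors of different types from contributing multiplicatively. For the Mumford--Tate group this fact is the definition. For $\ell$-adic groups we prove a substitute by Pink's method of comparing Newton and Hodge cocharacters \cite{pink}.

In section~\ref{sec:def} we define weight systems and attach one to each of our groups. In section~\ref{sec:mult} we bound the multiplicity of each character. In section~\ref{sec:count} we bound the resulting sum for an arbitrary weight system, which gives the inequalities above. In section~\ref{sec:ex} we construct the abelian varieties which attain them.

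\section{Weight systems: Definitions}\label{sec:def}

\begin{definition}
A \emph{weight system} of dimension $N\geq1$ consists of a Euclidean space $X$ of dimension $N$, a reduced root system $R$ in a subspace of $X$ (possibly empty), finite spanning sets $\Omega\subset X$ and $\Psi\subset X^*$, and a group $\Gamma$ of isometries of $X$, such that:
\begin{enumerate}[(i)]
\item $\Gamma$ contains $-1$ and the Weyl group $W(R)$, and preserves $R$ and $\Omega$;
\item $\Psi$ is a single $\Gamma$-orbit;
\item $\psi(\omega)=\pm\frac12$ for all $\psi\in\Psi$ and $\omega\in\Omega$;
\item $\langle\omega,\alpha^\vee\rangle\in\{0,\pm1\}$ for all $\omega\in\Omega$ and $\alpha\in R$.
\end{enumerate}
We call the elements of $\Omega$ \emph{weights}. For $\omega\in\Omega$, let $m(\omega)$ be the order modulo $\Z R$ of the orthogonal projection of $\omega$ to the span of $R$. For $\Omega'\subset\Omega$ put
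\[ t(\Omega')=\sum_{\omega\in\Omega'}m(\omega). \]
\end{definition}

The function $m$ is $\Gamma$-invariant. Since $\Omega$ spans $X$, each root $\alpha$ has the form $\omega-s_\alpha\omega$ with $\omega\in\Omega$. Hence
\begin{equation}\label{eq:integral}
\psi(\alpha)\in\{0,\pm1\}\qquad\text{for all }\psi\in\Psi,\ \alpha\in R.
\end{equation}

A non-empty $\Gamma$-stable subset $\Omega'\subset\Omega$ determines a weight system in its span $X'$: take the roots lying in $X'$, and restrict $\Psi$ and $\Gamma$ to $X'$. The function $m$ is unchanged, because each irreducible component of $R$ lies in $X'$ or is orthogonal to it.

\subsection*{The characters of an abelian variety}

Let $A$ be multiplicity-free. Write $\End^0A=\prod_jD_j$, where $D_j$ is a division algebra of dimension $m_j^2$ over its centre $E_j$, and put $E=\prod_jE_j$. If a homomorphism $\tau\colon E\to\Qbar$ factors through $E_j$, put $m_\tau=m_j$. Fix embeddings of $\Qbar$ in $\C$ and in each $\Qbar_\ell$.

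If $A$ is defined over $\C$, its \emph{Mumford--Tate group} is the smallest $\Q$-subgroup of $\GL(H^1(A,\Q))$ which contains, over $\C$, the cocharacter acting with weight $1$ on $H^{1,0}$ and weight $0$ on $H^{0,1}$. If $A$ is defined over a number field $K$, its \emph{$\ell$-adic monodromy group} $G_\ell$ is the Zariski closure of the image of $\Gal(\overline K/K)$ acting on $V_\ell=H^1(A_{\overline K},\Q_\ell)$. Its rank means the rank of its identity component. By a theorem of Serre we may enlarge $K$ so that all the $G_\ell$ are connected and all endomorphisms are defined over $K$ (see \cite[\S2.3]{zywina}).

Let $G$ be one of these groups and $n$ its rank. We use the following standard facts, which are also the starting point of \cite{orr}.
\begin{itemize}
\item $G$ is reductive, and its commutant on $H^1$ is given by $\End^0A$, respectively $\End^0A\otimes\Q_\ell$ (Faltings \cite{faltings} in the $\ell$-adic case).
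\item $G$ contains the homotheties (Bogomolov \cite{bogomolov} in the $\ell$-adic case).
\item Each absolutely irreducible constituent of $H^1$ is \emph{minuscule}: its characters pair with the coroots to give $0$ or $\pm1$, form a single Weyl orbit, and have multiplicity one (Serre \cite{serre}, Pink \cite[Corollary~5.11]{pink}).
\end{itemize}

Let $\Lambda$ be the character group of a maximal torus of $G$ over an algebraic closure. The $\tau$-eigenspace of $E$ in $H^1$ consists of $m_\tau$ copies of an irreducible representation, and distinct $\tau$ give non-isomorphic representations. So the sets $\widetilde\Omega_\tau\subset\Lambda$ of characters of these eigenspaces are distinct Weyl orbits.

A polarisation gives a character $\chi$ of $G$ such that $\chi-\widetilde\Omega_\tau=\widetilde\Omega_{\bar\tau}$, where the bar is complex conjugation. Put
\[ \Omega_\tau=\widetilde\Omega_\tau-\tfrac12\chi,\qquad\Omega=\bigsqcup_\tau\Omega_\tau. \]
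The span $X$ of $\Omega$ in $\Lambda\otimes\R$ is the hyperplane annihilated by the cocharacter of homotheties. Thus
\begin{equation}\label{eq:dimension}
\dim X=n-1,\qquad 2g=\sum_\tau m_\tau|\Omega_\tau|.
\end{equation}

Let $\Gamma$ be the finite group of all linear automorphisms of $X$ which permute the sets $\Omega_\tau$. It contains $-1$ and the Weyl group of $G$. Give $X$ a $\Gamma$-invariant inner product.

The root system of $G$ need not be stable under $\Gamma$. Following the idea of Larsen and Pink \cite{lp90} of reading roots from a formal character, we use instead
\[ R=\{\omega-\omega' : \omega,\omega'\text{ are the ends of an edge of the convex hull of some }\Omega_\tau\}. \]
This set is $\Gamma$-stable. The two ends of an edge of the convex hull of a Weyl orbit are exchanged by a reflection. Since the orbits are minuscule, $R$ consists of roots of $G$. Being stable under the Weyl group of $G$, it is itself a root system. The edge graph of a polytope is connected, so $R$ spans the same space as the roots of $G$. Conditions (i) and (iv) therefore hold.

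The objects $X,R,\Omega,\Gamma$ depend only on $\Lambda$ and the sets $\widetilde\Omega_\tau$, because $\chi/2$ is the centroid of $\bigcup\widetilde\Omega_\tau$. To complete the weight system, we need a homomorphism $\mu\colon\Lambda\to\Z$ such that
\begin{equation}\label{eq:mu}
\mu\Bigl(\bigcup_\tau\widetilde\Omega_\tau\Bigr)=\{0,1\}\quad\text{and the $\Gamma$-orbit of $\mu|_X$ spans }X^*.
\end{equation}
The first condition forces $\mu(\chi)=1$, so we can then take $\Psi$ to be this orbit.

\subsection*{The Mumford--Tate group}

Choose the maximal torus to be defined over $\Q$. Then $\Gal(\Qbar/\Q)$ acts on $\Lambda$, with $\sigma\widetilde\Omega_\tau=\widetilde\Omega_{\sigma\tau}$, so it acts on $X$ through $\Gamma$. Let $\mu$ be a conjugate of the Hodge cocharacter which lies in this torus. The span of its translates under the Weyl and Galois groups is the cocharacter space of a normal $\Q$-subgroup of $G$. This subgroup contains the Hodge cocharacter, so it equals $G$. This proves \eqref{eq:mu}.

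\subsection*{The $\ell$-adic monodromy group}

The rank $n$ of $G_\ell$ does not depend on $\ell$. Moreover, for a set of places $v$ of good reduction of density one, the eigenvalues of Frobenius at $v$ generate a free abelian subgroup $\Phi\subset\Qbar^\times$ of rank $n$. These results are due to Serre and Larsen--Pink; see \cite[Theorem~1.2]{lp97} and \cite[Proposition~2.4]{zywina}. Choose such a $v$ with $K_v=\Q_p$ for some prime $p$, and let $\pi$ be the Frobenius endomorphism of the reduction $A_v$.

We use the following facts about $V_p$, restricted to the decomposition group at $v$ \cite{fontaine82,fontaine94}. It is crystalline, and $\Dcris(V_p)$ is the first crystalline cohomology of $A_v$, compatibly with endomorphisms. Its Frobenius is induced by $\pi$, and its filtration has jumps $0$ and $1$. Every algebraic representation $U$ of $G_p$ over $\Q_p$ is then crystalline. The functor $\Dcris$ is an exact tensor functor to weakly admissible filtered modules, and morphisms between such modules are strict.

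So $U\mapsto\Dcris(U)$ and $U\mapsto\operatorname{gr}\Dcris(U)$ are fibre functors on the representations of $G_p$. Over $\Qbar_p$, both are isomorphic to the forgetful functor. Through such isomorphisms, the crystalline Frobenius gives an element $\gamma_p\in G_p(\Qbar_p)$, and the grading gives a cocharacter $\mu$ of $G_p$ over $\Qbar_p$. For $\ell\neq p$, let $\gamma_\ell\in G_\ell(\Q_\ell)$ be a geometric Frobenius element at $v$.

\begin{lemma}\label{lem:independent}
For every $\ell$, including $\ell=p$, we can identify $\Lambda$ with $\Phi$ in such a way that the sets $\widetilde\Omega_\tau$ are independent of $\ell$. The action of $\Gal(\Qbar/\Q)$ on $\Phi$ satisfies $\sigma\widetilde\Omega_\tau=\widetilde\Omega_{\sigma\tau}$.
\end{lemma}

\begin{proof}
The algebra $E[\pi]\subset\End^0A_v$ is commutative and semisimple. Its elements have rational traces on the first $\ell$-adic and crystalline cohomology of $A_v$, and these traces do not depend on the theory \cite{km}. Hence $\gamma_\ell$ is semisimple, and its set of eigenvalues on the $\tau$-eigenspace is a subset of $\Phi$ which is independent of $\ell$ and Galois-equivariant in $\tau$.

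The Zariski closure of the group generated by $\gamma_\ell$ is diagonalisable, and evaluation at $\gamma_\ell$ identifies its character group with $\Phi$. Since $\Phi$ is free of rank $n$, this closure is a maximal torus of $G_\ell$. Its characters on the $\tau$-eigenspace correspond to the eigenvalues of $\gamma_\ell$ there.
\end{proof}

Thus $X,R,\Omega,\Gamma$ are the same for all $\ell$, and $\Gal(\Qbar/\Q)$ again acts on $X$ through $\Gamma$. Conjugate $\mu$ into the maximal torus of $G_p$ generated by $\gamma_p$, and regard it as a homomorphism $\Phi\to\Z$. The next argument is a variant of the one in \cite[\S3]{pink}.

\begin{lemma}
The homomorphism $\mu$ satisfies \eqref{eq:mu}.
\end{lemma}

\begin{proof}
The first condition holds because the filtration has jumps $0$ and $1$. The annihilator in $X$ of the orbit $\Gamma\mu$ is a rational subspace. So it suffices to show that any $\lambda\in\Phi\cap X$ which lies in it is trivial.

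Let $U$ be the $\Q_p$-irreducible representation of $G_p$ having an absolutely irreducible constituent with extremal weight $\lambda$. The other constituents are its conjugates under $\Gal(\Qbar_p/\Q_p)$. This group acts on highest weights by automorphisms of $\Lambda$ which permute the $\widetilde\Omega_\tau$, because $V_p$ is defined over $\Q_p$. Hence all characters of the maximal torus in $U$ lie in the convex hull of $\Gamma\lambda$, and $\mu$ vanishes on them.

The filtration of $\Dcris(U)$ therefore has $0$ as its only jump. By weak admissibility, all Frobenius eigenvalues on $\Dcris(U)$ are $p$-adic units. One of these eigenvalues is the algebraic number $\lambda$.

The same argument applies to each conjugate of $\lambda$ over $\Q$, since the annihilator is $\Gamma$-stable. So $\lambda$ is a unit at every place above $p$. Since $\lambda\in X$, some positive power of $\lambda$ lies in the group generated by the numbers $a^2/p$, where $a$ runs over the eigenvalues of $\pi$. Hence $\lambda$ is also a unit at the other finite places, and has absolute value $1$ at the infinite places. It is therefore a root of unity, and so is trivial because $\Phi$ is free.
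\end{proof}

\section{Bound for the multiplicities}\label{sec:mult}

We use the following theorem of Tits (\cite[\S3]{tits}; see also \cite[\S27]{kmrt}).

\begin{theorem}[Tits]\label{thm:tits}
Let $H$ be a connected reductive group over a field $F$ of characteristic zero. Let $V$ be a non-zero representation of $H$ which, over $\overline F$, is a multiple of the irreducible representation with highest weight $\lambda$. Then $\End_H(V)$ is a central simple $F$-algebra. Its Brauer class is killed by every integer $m$ for which the restriction of $m\lambda$ to the derived group lies in the root lattice.
\end{theorem}

The next proposition refines the argument of \cite[\S4]{orr} by treating each character separately.

\begin{proposition}\label{prop:reduction}
Let $A$ and $n$ be as in Theorem~\ref{thm:main}. The weight system of section~\ref{sec:def} has dimension $n-1$ and satisfies $2g\leq t(\Omega)$. If $A$ is geometrically simple, then $\Gamma$ is transitive on $\Omega$.
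\end{proposition}

\begin{proof}
Fix $j$. The Galois group permutes transitively the sets $\Omega_\tau$ for which $\tau$ factors through $E_j$, and each of them is a Weyl orbit. So their union lies in one $\Gamma$-orbit. This proves the last assertion, and shows that $m(\omega)$ takes a constant value $m$ on this union.

By \eqref{eq:dimension}, it suffices to show that $m_j$ divides $m$. Over a number field the degree of a central division algebra equals its order in the Brauer group. So we must show that $m[D_j]=0$. Recall that $R$ is contained in the root system of $G$ and has the same span.

For the Mumford--Tate group, apply Theorem~\ref{thm:tits} to the $E_j$-vector space $H^1(A,\Q)\otimes_EE_j$.

In the $\ell$-adic case it suffices, by the Albert--Brauer--Hasse--Noether theorem, to show that $m$ kills every local invariant of $D_j$. Let $w$ be a finite place of $E_j$, of residue characteristic $\ell'$. Apply Theorem~\ref{thm:tits} to $G_{\ell'}$ over $E_{j,w}$, acting on $V_{\ell'}\otimes_{E\otimes\Q_{\ell'}}E_{j,w}$. The commutant is $D_j\otimes_{E_j}E_{j,w}$ or its opposite. By Lemma~\ref{lem:independent} the weight system does not depend on $\ell'$, so $m$ kills the invariant at $w$.

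If $E_j$ has a real place, then it is totally real, and so $\Omega_\tau=-\Omega_\tau$. The projection orthogonal to the roots is constant on $\Omega_\tau$, hence zero. Thus $m\omega\in\Z R$ for $\omega\in\Omega_\tau$. Applying any $\psi\in\Psi$ and using \eqref{eq:integral}, we see that $m$ is even. So $m$ kills the real invariants too.
\end{proof}

\section{Bound for the weighted number of characters}\label{sec:count}

The main result of this section is the following. Together with Proposition~\ref{prop:reduction}, it gives the inequality of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:system}
Every weight system of dimension $N$ satisfies $t(\Omega)\leq B(N)$.
\end{theorem}

Fix a weight system of dimension $N$. Let $R_i$ ($i\in I$) be the irreducible components of $R$, let $X_i$ be their spans, and write $X=X_0\oplus\bigoplus_{i\in I}X_i$ orthogonally. Let $\omega_i$ denote the projection of $\omega$ to $X_i$, and $\psi_i$ the restriction of $\psi$ to $X_i$. An \emph{orbit} will mean an orbit of $\Gamma$ in $I$.

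Let $e_i$ be the exponent of the quotient of the weight lattice of $R_i$ by its root lattice. Then $m(\omega)$ divides the lowest common multiple of those $e_i$ with $\omega_i\neq0$. By the classification of root systems, $e_i\leq\dim X_i+1$, and $e_i\geq3$ only for $A_{e_i-1}$, for $E_6$ (with $e_i=3$) and for $D_\rho$ with $\rho\geq5$ odd (with $e_i=4$). Let $k$ be the largest $e_i$, with $k=1$ if $I$ is empty.

\subsection{Counting weights}

Part (i) of the following lemma is the argument of Ribet and Orr \cite[Proposition~3.1]{orr}. Part (ii) is familiar from the classification of symplectic representations \cite{satake,deligne79,serre}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item A subspace of $X$ of dimension $M$ contains at most $2^M$ weights.
\item Given $\omega\in\Omega$ and $\psi\in\Psi$, there is at most one $i\in I$ such that $\omega_i\neq0$ and $\psi_i\neq0$. If there is one, then $\psi(\omega)$ has the same sign as $\psi_i(\omega_i)$.
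\item For each $i\in I$ there is a $\psi\in\Psi$ with $\psi_i\neq0$. For each $\psi\in\Psi$ and each orbit $O$, there is an $i\in O$ with $\psi_i\neq0$.
\item If $X_0=0$, then every $e_i$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Some $M$ elements of $\Psi$ are coordinates on the subspace, and each takes at most two values on $\Omega$.

(ii) If $\omega_i$ and $\psi_i$ are non-zero, then $w\mapsto\psi_i(w\omega_i)$ is a non-zero function on $W(R_i)$ with mean zero. So it takes both positive and negative values. Two such indices would make $\psi$ take at least three values on $W(R)\omega$. With one such index, the function takes exactly two values, and the positive one corresponds to the larger value of $\psi$.

(iii) The set $\Psi$ spans $X^*$ and is a single $\Gamma$-orbit.

(iv) Choose $\omega$ and $\psi$ with $\omega_i,\psi_i\neq0$. By (ii), $\psi(\omega_i)=\psi(\omega)=\pm\frac12$. By \eqref{eq:integral}, $\psi(e_i\omega_i)$ is an integer.
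\end{proof}

\begin{lemma}\label{lem:crude}
We have $t(\Omega)\leq2k\cdot2^N$. If $k\leq4$, then $t(\Omega)\leq\frac92\cdot2^N$.
\end{lemma}

\begin{proof}
We may assume that $I\neq\emptyset$. Let $\mathcal E$ be a non-empty set of values of the $e_i$ whose product is divisible by every $e_i$. Fix $\psi\in\Psi$, and for each $e\in\mathcal E$ choose an index $i$ with $e_i=e$ and $\psi_i\neq0$. Each weight is orthogonal to all but at most one of the chosen $X_i$, and $\dim X_i\geq e_i-1$. By Lemma~\ref{lem:basic}(i),
\[ t(\Omega)\leq2^N\Bigl(\prod_{e\in\mathcal E}e2^{1-e}\Bigr)\sum_{e\in\mathcal E}2^{e-1}. \]
Take $\mathcal E$ to be the set of all values. The product is then at most $k2^{1-k}$ and the sum is at most $2^k$, which gives the first claim. If $k\leq4$, then either $m\leq4$ on $\Omega$, or we can take $\mathcal E=\{2,3\}$ or $\{3,4\}$. Both choices give $\frac92\cdot2^N$.
\end{proof}

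Given an orbit $O$, we partition $\Omega$ into $\Gamma$-stable sets $\Oall$, $\Osome$ and $\Onone$, according to whether $\omega_i\neq0$ for all, for some but not all, or for none of the $i\in O$.

\begin{lemma}\label{lem:all}
A weight $\omega\in\Oall$ has $\omega_j=0$ for all $j\in I\setminus O$, and is determined by $(\omega_i)_{i\in O}$. In particular, if $O$ consists of a single component of type $A_{e-1}$, then $t(\Oall)\leq f(e,1)-2$.
\end{lemma}

\begin{proof}
Each $\psi\in\Psi$ is non-zero on some $X_i$ with $i\in O$. By Lemma~\ref{lem:basic}(ii), $\omega_i$ determines $\psi(\omega)$, and $\omega_j=0$ for every other $j$ with $\psi_j\neq0$. Letting $\psi$ vary gives the first sentence.

The non-zero minuscule weights of $A_{e-1}$ correspond to the proper non-empty subsets $S\subset\{1,\dots,e\}$. The order of such a weight modulo the root lattice is $e/\gcd(e,|S|)$. Summing over $S$ gives $f(e,1)-2$.
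\end{proof}

\subsection{Large components of type $A$}\label{subsec:A}

In this subsection we assume that $k\geq5$. We fix an orbit $O$ of components of type $A_{k-1}$ and put $d=|O|$, so that $N\geq d(k-1)$. Define
\[ \eta(k)=k\binom{k}{\lfloor k/2\rfloor}2^{1-k}. \]

\begin{lemma}\label{lem:some}
We have $t(\Osome)\leq dk\,2^{N-k+1}$.
\end{lemma}

\begin{proof}
We may assume that $d\geq2$. Let $\rho$ be the sum of the ranks of one component from each orbit other than $O$. Since $e_j\leq2^{\dim X_j}$, every weight has $m(\omega)\leq k2^\rho$.

Let $i,i'\in O$ be distinct. Choose $\psi$ with $\psi_{i'}\neq0$, and in each orbit other than $O$ choose one $j$ with $\psi_j\neq0$. A weight with $\omega_i=0$ and $\omega_{i'}\neq0$ is orthogonal to $X_i$ and to all the chosen $X_j$. So there are at most $2^{N-(k-1)-\rho}$ such weights.

There are $d(d-1)$ pairs $(i,i')$, and each element of $\Osome$ is counted by at least $d-1$ of them. Hence $|\Osome|\leq d\,2^{N-k+1-\rho}$.
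\end{proof}

\begin{proposition}\label{prop:all}
At least one of the following holds.
\begin{enumerate}[(a)]
\item $t(\Oall)\leq\frac{25}8\cdot2^N$.
\item $d\geq2$ and $t(\Oall)\leq\eta(k)2^N$.
\item The span $X'$ of $\Oall$ has dimension $kd$, and $t(\Omega\cap X')\leq f(k,d)$. The restrictions to $X'$ of the elements of $\Psi$ are the $2kd$ forms $\pm y_{i,a}$, for some basis $(y_{i,a})$ of the dual of $X'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\Oall\neq\emptyset$. By Lemma~\ref{lem:all}, $m(\omega)$ divides $k$ on $\Oall$. By Lemma~\ref{lem:basic}, each $\psi\in\Psi$ has $\psi_i\neq0$ for exactly one $i\in O$.

For $i\in O$, identify $X_i$ in the usual way with the vectors of sum zero in $\R^k$, with coordinates $x_{i,1},\dots,x_{i,k}$. If $\omega\in\Oall$, then $\omega_i$ is the projection of the indicator vector of a proper non-empty subset $S_i\subset\{1,\dots,k\}$. By \eqref{eq:integral}, a non-zero $\psi_i$ has the form $\sum_{a\in S}x_{i,a}$ for a proper non-empty subset $S$. The number $s=\min(|S|,k-|S|)$ is independent of $\psi$, because $\Gamma$ is transitive on $\Psi$.

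On $W(R_i)\omega$ the form $\psi$ takes $1+\min(s,|S_i|,k-|S_i|)$ values. So if $s\geq2$, then every $|S_i|$ is $1$ or $k-1$. In that case Lemma~\ref{lem:all} gives $|\Oall|\leq(2k)^d$, and
\[ 2^{-N}t(\Oall)\leq k\,(2k\cdot2^{1-k})^d\leq k^22^{2-k}\leq\tfrac{25}8. \]

Now suppose that $s=1$. Then each non-zero $\psi_i$ equals $\varepsilon x_{i,a}$ for some $a$ and some sign $\varepsilon$. All triples $(i,a,\varepsilon)$ occur, since $\Gamma$ contains $W(R)$ and $-1$. For $\omega\in\Oall$, Lemma~\ref{lem:basic}(ii) shows that $\psi(\omega)=\varepsilon/2$ if $a\in S_i$, and $\psi(\omega)=-\varepsilon/2$ otherwise. Hence $\psi|_{X'}=\varepsilon y_{i,a}$ for a form $y_{i,a}$ which depends only on $i$ and $a$. Since $\Psi$ spans $X^*$, these forms define an injection
\[ y\colon X'\to(\R^k)^O. \]

The space $X'$ contains the $X_i$ with $i\in O$, and is orthogonal to the other components of $R$. For $x\in X'$ and $i\in O$, the projection $x_i$ is the sum-zero part of the $i$-th block of $y(x)$; this holds on $\Oall$ and extends by linearity. Now let $\omega\in\Omega\cap X'$. Then $y(\omega)$ has entries $\pm\frac12$, and if $r_i$ entries of its $i$-th block are positive, then
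\[ m(\omega)=k/\gcd(k,(r_i)_{i\in O}). \]
Summing over all sign vectors gives $t(\Omega\cap X')\leq f(k,d)$. So (c) holds if $y$ is surjective.

In general, $y$ maps $\bigoplus_{i\in O}X_i$ onto the vectors whose block sums all vanish. So $y(X')$ consists of the vectors whose block sums lie in some subspace $Z\subset\R^O$. Suppose that $z=\dim Z<d$. The block sums of $y(\omega)$ are the numbers $r_i-k/2$, so a suitable $z$ of the $r_i$ determine the others. Hence
\[ |\Oall|\leq2^{kz}\binom k{\lfloor k/2\rfloor}^{d-z},\qquad N\geq\dim X'=kz+(k-1)(d-z). \]
Since $\binom k{\lfloor k/2\rfloor}\leq2^{k-1}$, we get $t(\Oall)\leq\eta(k)2^N$. This is (b) if $d\geq2$. If $d=1$, then $z=0$ and $r_i=k/2$, so $m=2$ on $\Oall$ and (a) holds.
\end{proof}

\subsection{Bounds for $B(N)$}

The ratio $\eta(j+2)/\eta(j)$ is $(j+1)/j$ for even $j$, and $(j+2)^2/(j(j+3))$ for odd $j$. Both exceed $\sqrt{(j+2)/j}$. So $\eta(j)/\sqrt j$ increases along the even integers and along the odd integers. By Stirling's formula its limit is $\sqrt{8/\pi}<1.6$. Evaluating at $j=12$ and $j=13$, we obtain
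\begin{equation}\label{eq:eta}
\begin{gathered}
\eta(j)<1.6\sqrt j\quad\text{for all }j,\\
\eta(j)>1.56\sqrt j\quad\text{for even }j\geq12,\qquad\eta(j)>1.5\sqrt j\quad\text{for odd }j\geq13.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:upper}
For $N\geq4$ we have $B(N)\leq N(2^N-2)+2$, with equality if and only if $N$ is prime. For all $N$ we have $B(N)\leq\max(4,N)2^N$.
\end{lemma}

\begin{proof}
For $N\leq6$ this follows from the listed values. For $N\geq7$, the definition of $f$ gives $f(N,1)\leq N(2^N-2)+2$, with equality exactly when $N$ is prime. Since $f(j,d)\leq j2^{jd}$, the other terms in the definition of $B(N)$ are at most $N2^{N-1}$.
\end{proof}

\begin{lemma}\label{lem:lower}
For $N\geq7$, the number $\beta(N)=2^{-N}B(N)$ satisfies
\[ \beta(N)\geq\max\Bigl(5,\ \tfrac32\sqrt N,\ \tfrac{N-1}8\Bigr). \]
\end{lemma}

\begin{proof}
For $N=7,\dots,11$ the values of $f(N,1)$ are $884$, $1390$, $3584$, $5656$, $22508$. Each exceeds $5\cdot2^N$, which suffices. From now on let $N\geq12$, so that $\frac32\sqrt N>5$.

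If $N$ is odd, the terms $r=(N\pm1)/2$ give $f(N,1)\geq\eta(N)2^N$. If $N=2M$, put
\begin{equation}\label{eq:u}
u=\frac{\binom N{M-1}}{\binom NM}=\frac M{M+1},\qquad u'=\frac{\binom N{M-2}}{\binom NM}=\frac{M(M-1)}{(M+1)(M+2)}.
\end{equation}
The terms $r=M\pm1$ and $r=M\pm2$ give $f(N,1)\geq\kappa\,\eta(N)2^N$, where $\kappa=u+u'/4$ for even $M$ and $\kappa=u/2+u'$ for odd $M$. Both expressions increase with $M$, and evaluating them at $M=6$ and $M=7$ respectively shows that $\kappa>0.99$. By \eqref{eq:eta}, $\beta(N)\geq\frac32\sqrt N$ for either parity of $N$. This proves the lemma for $N\leq144$.

For $N>144$, let $j=\lfloor N/2\rfloor\geq72$. It suffices to show that $f(j,2)\geq\frac12j4^j$, since then $B(N)\geq\frac{N-1}4\cdot2^{N-1}$. Now $f(j,2)/(j4^j)$ is the mean of $1/b$, where $b=\gcd(j,r_1,r_2)$ and $r_1,r_2$ are independent binomial variables with parameters $(j,\frac12)$. Let $P_q$ be the probability that $q$ divides $r_1$. In terms of indicator functions,
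\[ \frac1b\geq1-\tfrac12\mathbf 1_{2\mid b}-\tfrac12\mathbf 1_{4\mid b}-\sum_{p\text{ an odd prime}}\mathbf 1_{p\mid b}. \]
So the mean is at least $1-\frac12P_2^2-\frac12P_4^2-P_3^2-\sum_pP_p^2$, where the sum is over the primes $p\geq5$ dividing $j$.

The formula $P_q=q^{-1}\sum_{\zeta^q=1}\bigl(\frac{1+\zeta}2\bigr)^j$ shows that $|P_q-1/q|\leq2^{-j/2}$ for $q\leq4$. Hence $\frac12P_2^2+\frac12P_4^2+P_3^2<0.27$.

Let $\delta=\eta(j)/(2j)<0.8/\sqrt j$ be the largest value of the binomial distribution. Its superlevel sets are intervals, and an interval of $l$ integers contains at most $l/p+1$ multiples of $p$. Integrating over the level gives $P_p\leq1/p+\delta$. If $\nu$ primes $p\geq5$ divide $j$, then $j\geq\max(72,5^\nu)\geq36\nu$. Also $\sum_{p\geq5}p^{-2}<\frac1{25}+\frac1{49}+\frac1{20}<\frac19$. By Minkowski's inequality,
\[ \sum_pP_p^2\leq\Bigl(\tfrac13+\delta\sqrt\nu\Bigr)^2\leq\Bigl(\tfrac13+\tfrac2{15}\Bigr)^2<0.22. \]
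So the mean exceeds $\frac12$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:system}}

We use induction on $N$. If $k\geq3$, let $O$ be an orbit with $e_i=k$, and put $d=|O|$. Since $\Onone$ is $\Gamma$-stable and orthogonal to the components in $O$, the induction hypothesis applies to it.

\medskip\noindent\textbf{Case 1. $N\leq6$ and $k\leq4$.}
Suppose that some weight has $m(\omega)>4$. Then it is non-zero on a component with $e_i=3$ and on a component with $e_j$ even. By Lemma~\ref{lem:all}, the orbits of $i$ and $j$ each have at least two elements. By Lemma~\ref{lem:basic}(iv), $X_0\neq0$. Thus $N\geq4+2+1$, a contradiction. So $t(\Omega)\leq2^{N+2}$, which suffices for $N=3,5,6$.

If $k\leq2$, then $t(\Omega)\leq2^{N+1}\leq B(N)$. By Lemma~\ref{lem:basic}(iv), $k\geq3$ forces $N\geq3$. So it remains to treat $N=4$ with $k=3$ or $4$. By the same lemma, $O$ is then a single component $R_i$ of type $A_{k-1}$. We apply Lemma~\ref{lem:all}.
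\begin{itemize}
\item If $k=3$, then $t(\Omega)\leq18+B(2)=26$.
\item If $k=4$ and $X_0\neq0$, then $\Onone$ lies in the line $X_0$, so $t(\Omega)\leq44+2=46$.
\item If $k=4$ and $X_0=0$, then $\Oall\subset X_i$, so $t(\Omega)\leq4\cdot2^3+B(1)=36$.
\end{itemize}

\medskip\noindent\textbf{Case 2. $N\leq6$ and $k\geq5$.}
Here $d=1$. By Lemma~\ref{lem:basic}(iv), both $N$ and $k$ lie in $\{5,6\}$. If $(N,k)=(5,5)$, then $\Onone$ lies in the line $X_0$, so $t(\Omega)\leq150+2$. If $(N,k)=(6,5)$ or $(6,6)$, then $t(\Omega)\leq150+B(2)$ or $t(\Omega) \leq 202+B(1)$ respectively. If $(N,k)=(5,6)$, then $\Omega=\Oall$ and only alternative (a) of Proposition~\ref{prop:all} is possible, so $t(\Omega)\leq100$.

\medskip\noindent\textbf{Case 3. $N\geq7$.}
Write $\beta=\beta(N)$. If $k\leq4$, Lemmas~\ref{lem:crude} and~\ref{lem:lower} give the result. So assume that $k\geq5$.

By induction and Lemma~\ref{lem:upper}, $t(\Onone)\leq N2^{N-d(k-1)}$. The set $\Osome$ is empty if $d=1$. If $d\geq2$, we use Lemma~\ref{lem:some} together with $dk\leq\frac54N$. Since $\frac54+\frac1{16}<\frac43$, in both cases
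\begin{equation}\label{eq:rest}
2^{-N}t(\Omega\setminus\Oall)\leq\epsilon,\qquad\text{where }\epsilon=\tfrac43N2^{1-k}\leq\tfrac N{12}.
\end{equation}
We also have
\begin{equation}\label{eq:five}
\tfrac{25}8+\tfrac N{12}\leq\beta.
\end{equation}
Indeed, by Lemma~\ref{lem:lower} we may use $\beta\geq5$ for $N\leq22$, then $\beta\geq\frac32\sqrt N$ for $22\leq N\leq78$ (by concavity it is enough to check the endpoints), and $\beta\geq(N-1)/8$ for $N\geq78$.

We now go through the alternatives of Proposition~\ref{prop:all}. In alternative (a), the result follows from \eqref{eq:rest} and \eqref{eq:five}.

In alternative (b) we have $N\geq2k-2$, and must show that $\eta(k)+\epsilon\leq\beta$. For $k=5$ this is \eqref{eq:five}. For $k=6$ the left side is $\frac{15}4+\frac N{24}$. This is less than $5$ if $N\leq15$, and at most $\frac{25}8+\frac N{12}$ otherwise. For $k\geq7$ we have $N\geq12$, so $k\leq7N/12$ and
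\[ \epsilon\leq\tfrac N{48}\leq\tfrac2{11}\cdot\tfrac{N-1}8\leq\tfrac2{11}\beta,\qquad\eta(k)<1.6\sqrt{7N/12}<\tfrac9{11}\cdot\tfrac32\sqrt N\leq\tfrac9{11}\beta. \]

In alternative (c), put $c=N-kd$. If $c=0$, then $X=X'$ and $t(\Omega)\leq f(k,d)\leq B(N)$.

Suppose that $c=1$. Let $X''$ be the line orthogonal to $X'$. The group $\Gamma$ acts on it by signs, so the elements of $\Psi$ restrict to $\pm z$ on $X''$, for some non-zero form $z$. Since $\Psi=-\Psi$ spans a space of dimension $kd+1$, we have $|\Psi|>2kd$. By transitivity, all fibres of the restriction map $\Psi\to\{\pm y_{i,a}\}$ have the same size, which is therefore $2$. Thus $\Psi$ contains both $y_{i,a}+z$ and $y_{i,a}-z$ for all $i$ and $a$.

A weight outside $X'$ has $z(\omega)\neq0$, so the two numbers $y_{i,a}(\omega)\pm z(\omega)$ are $\frac12$ and $-\frac12$. It follows that all $y_{i,a}(\omega)$ vanish, that is, $\omega\in X''$. There are at most two such weights. They have $m(\omega)\leq2$, since a component of $R$ outside $O$ must lie in $X''$. Hence $t(\Omega)\leq f(k,d)+4\leq B(N)$.

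Suppose that $c=2$ and $d=1$. Then $t(\Oall)\leq f(k,1)-2$, and the remaining weights lie in a space of dimension $3$. We have $X_0\neq0$ because $\dim X'=k$, so the components outside $O$ have total rank at most $2$. If none of them has type $A_2$, the remaining weights contribute at most $2\cdot2^3$. If one has type $A_2$, then it is an orbit by itself and $X_0$ is a line, so they contribute at most $18+2$ by Lemma~\ref{lem:all}. Hence $t(\Omega)\leq f(N-2,1)+18\leq B(N)$.

Finally suppose that $c\geq3$, or that $c=2$ and $d\geq2$. Then
\[ 2^{-N}t(\Oall)\leq k2^{-c}\leq\min\bigl(\tfrac k4,\tfrac{N-2}8\bigr). \]
If $k\leq12$, we conclude by \eqref{eq:rest} and \eqref{eq:five}. If $\epsilon\leq\frac18$, we conclude by $\beta\geq(N-1)/8$. Otherwise $k\geq13$ and $N>\frac3{64}2^k>24k$, so
\[ \tfrac k4+\epsilon\leq\tfrac N{96}+\tfrac N{3072}<\tfrac{N-1}8\leq\beta. \]
This completes the proof. \qed

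\subsection{The transitive case}

\begin{proposition}\label{prop:transitive}
Suppose that $\Gamma$ is transitive on $\Omega$. Then either
\[ t(\Omega)\leq\max\Bigl(\tfrac92,\ 1.6\sqrt{N/2+1}\Bigr)2^N, \]
or $t(\Omega)\leq2N\binom Nr/\gcd(N,r)$ for some $r$ with $0<r<N/2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:crude} we may assume that $k\geq5$, and use the notation of subsection~\ref{subsec:A}. Since $\Omega$ is a single $\Gamma$-orbit and spans $X$, it equals $\Osome$ or $\Oall$. If $\Omega=\Osome$, multiplying the bounds of Lemmas~\ref{lem:crude} and~\ref{lem:some} gives
\[ \bigl(2^{-N}t(\Omega)\bigr)^2\leq2k\cdot\tfrac54N2^{1-k}<N, \]
which implies the first bound.

Suppose that $\Omega=\Oall$. Alternatives (a) and (b) of Proposition~\ref{prop:all} give the first bound, by \eqref{eq:eta}. In alternative (c) we have $N=kd$. The group $\Gamma$ preserves the quadratic form $\sum y_{i,a}^2$ and commutes with the projection to $X_0$. In the notation of the proof of Proposition~\ref{prop:all}, this projection replaces each block by its mean. Hence $\sum_i(r_i-k/2)^2$ is constant on $\Omega$, and any $d-1$ of the $r_i$ leave at most two choices for the last.

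If $d\geq2$, this gives $t(\Omega)\leq\eta(k)2^N$ with $k\leq N/2$, and the first bound holds. If $d=1$, the weights correspond to the subsets of size $r$ or $N-r$ for a single $r$. We have $r\neq N/2$ because $\Omega$ spans $X$, so the second bound holds.
\end{proof}

\begin{corollary}\label{cor:transitive}
Let $N\geq27$, let $r_N$ be the largest integer less than $N/2$ and coprime to $N$, and put $S(N)=2N\binom N{r_N}$. A weight system in which $\Gamma$ is transitive on $\Omega$ has $t(\Omega)\leq S(N)$ if its dimension is $N$, and $t(\Omega)<S(N)$ if its dimension is smaller.
\end{corollary}

\begin{proof}
If $N$ is odd, then $r_N=(N-1)/2$. If $N=2M$, then $r_N=M-1$ for even $M$ and $r_N=M-2$ for odd $M$. So $2^{-N}S(N)$ equals $\eta(N)$, $u\,\eta(N)$ or $u'\eta(N)$ respectively, with $u,u'$ as in \eqref{eq:u}. Here $u\geq\frac{14}{15}$ in the second case and $u'>0.77$ in the third. By \eqref{eq:eta}, $S(N)\geq1.2\sqrt N\,2^N$. This exceeds the first bound of Proposition~\ref{prop:transitive}.

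The second bound is largest when $r=r_N$. Indeed, the only possible value between $r_N$ and $N/2$ is $r=M-1$ with $M$ odd, and there $\gcd(N,r)=2$ and $u/2\leq u'$.

In dimension less than $N$, both bounds are at most $1.6\sqrt N\,2^{N-1}<S(N)$.
\end{proof}

Together with Proposition~\ref{prop:reduction}, this proves the inequality of Theorem~\ref{thm:simple}.

\section{Some examples}\label{sec:ex}

In this section we show that our bounds are attained. The Hodge structures we use come from exterior powers for unitary groups of signature $(1,k-1)$. These appear in Satake's classification \cite{satake}, and in van Geemen's decomposition of Kuga--Satake varieties with complex multiplication \cite{vangeemen}. Orr \cite[\S5.2]{orr} twisted one exterior power by a division algebra. We twist all of them at once, and allow a totally real base field.

\subsection{Two constructions}

The first construction is standard.

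\begin{lemma}\label{lem:realise}
Let $H$ be a connected reductive $\Q$-group of rank $N$, and let $h\colon\mathrm U(1)\to H_\R$ be a homomorphism. Suppose that conjugation by $h(i)$ is a Cartan involution, and that $h$ factors through no proper normal $\Q$-subgroup. Let $V$ be a rational representation of $H$ on which $h(z)$ has only the eigenvalues $z^{\pm1}$. Then there is a complex abelian variety of dimension $\frac12\dim V$, with endomorphism algebra $\End_H(V)$, whose Mumford--Tate group has rank at most $N+1$.
\end{lemma}

\begin{proof}
For each $x\in H(\R)$, the element $J=xh(i)x^{-1}$ is a complex structure on $V_\R$. Since it induces a Cartan involution, there is an $H$-invariant real bilinear form $\phi$ such that $\phi(\cdot,J\cdot)$ is symmetric and positive definite \cite[\S1.1]{deligne79}. Such a form is alternating. Invariant alternating forms make up a space defined over $\Q$, and positivity is an open condition, so we may take $\phi$ rational. We obtain an abelian variety up to isogeny, whose Hodge group lies in the image of $H$.

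If a rational endomorphism of $V$ commutes with every $xhx^{-1}$, then it also commutes with their Galois conjugates, and hence with $H$. So for $x$ outside a countable union of proper algebraic subsets, the endomorphism algebra is $\End_H(V)$.
\end{proof}

For the second construction, fix an imaginary quadratic field $L_0$ and positive integers $k,d$. Let $F$ be a totally real field of degree $d$, and put $L=FL_0$. Choose a prime $p$ which splits completely in $L$, and a place $w$ of $L$ above it. Let $D$ be the central division algebra over $L$ with invariants $1/k$ at $w$, $-1/k$ at $\bar w$, and $0$ elsewhere.

The corestriction of $D$ to $F$ is trivial, so $D$ has an involution of the second kind \cite[Theorem~3.1]{kmrt}. Twisting it by a symmetric element, we can prescribe its signature at each real place of $F$. Let $U$ be the restriction of scalars to $\Q$ of the associated unitary group. Then
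\[ U_{\Qbar}\cong\GL_k^d,\qquad U_{\Q_p}\cong\GL_1(D_w)\times\GL_k^{d-1}. \]

\begin{lemma}\label{lem:index}
Let $H$ be the derived group of $U$, or a connected central cover of $U$ of finite degree. Let $\sigma$ be an irreducible representation of $H_{\Qbar}$ whose restriction to $\SL_k^d$ is $\bigwedge^{r_1}\otimes\dots\otimes\bigwedge^{r_d}$. Then $\sigma$ has multiplicity $k/\gcd(k,r_1,\dots,r_d)$ in the $\Q$-irreducible representation containing it.
\end{lemma}

\begin{proof}
The multiplicity is the degree of the endomorphism algebra of that representation over its centre. It divides the stated number by Theorem~\ref{thm:tits}.

Given $i$, choose an embedding $\Qbar\to\Qbar_p$ under which the $i$-th factor corresponds to $D_w$. The group $H_{\Q_p}$ is an inner form of a split group, so the $\sigma$-isotypic component is defined over $\Q_p$. Its commutant has Brauer class $\pm r_i[D_w]$ \cite[\S27.B]{kmrt}, which has index $k/\gcd(k,r_i)$. So this index divides the multiplicity. Now take the lowest common multiple over $i$.
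\end{proof}

\subsection{The extremal varieties}

\subsubsection*{Example 1: All exterior powers}
Take signature $(1,k-1)$ at one real place of $F$, and definite signature at the others. The Galois group acts on the character lattice $\Z^d$ of the largest abelian quotient of $U$ by signed permutations. It therefore preserves $\Z^d+\Z(\frac12,\dots,\frac12)$. Pulling back the corresponding isogeny of tori gives a connected double cover $H\to U$ over $\Q$, on which $\prod_i\det_i$ has a square root. The representations
\[ \sigma_r=\bigotimes_{i=1}^d\Bigl(\bigwedge\nolimits^{r_i}\otimes\det\nolimits_i^{-1/2}\Bigr),\qquad0\leq r_1,\dots,r_d\leq k, \]
of $H_{\Qbar}$ are pairwise non-isomorphic and are permuted by the Galois group. Together their characters are the $2^{kd}$ vectors $(\pm\frac12,\dots,\pm\frac12)$. Let $V$ be the sum of one copy of each $\Q$-irreducible representation containing some $\sigma_r$. By Lemma~\ref{lem:index}, $\dim V=f(k,d)$.

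The homomorphism $z\mapsto\diag(z^2,1,\dots,1)$ into the factor $\mathrm U(1,k-1)$ of $U_\R$ lifts to $h\colon\mathrm U(1)\to H_\R$. It acts on $V$ with eigenvalues $z^{\pm1}$, and $h(i)$ induces a Cartan involution. As a cocharacter, $h$ is twice a coordinate vector of $\Z^{kd}$, so its translates under the Weyl and Galois groups span the cocharacter space.

Lemma~\ref{lem:realise} now gives a multiplicity-free abelian variety $A(k,d)$ of dimension $\frac12f(k,d)$, whose Mumford--Tate group has rank at most $kd+1$.

When $d=1$, the simple factors of $A(k,1)$ correspond to the sets $\{r,k-r\}$. The factor with $r=0$ is an elliptic curve with complex multiplication by $L_0$. For $0<r<k/2$ the factor has dimension $k\binom kr/\gcd(k,r)$, and for $r=k/2$ it has dimension $\binom k{k/2}$.

\subsubsection*{Example 2: Adding a small factor}
The Hodge group of a product is contained in the product of the Hodge groups. A simple abelian surface with quaternionic multiplication has Hodge group of rank $1$, and such surfaces form infinitely many isogeny classes. Multiplying $A(k,d)$ by a suitable one gives a multiplicity-free variety with $2g=f(k,d)+4$ and Mumford--Tate rank at most $kd+2$.

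The variety $A(3,1)$ is isogenous to $C\times A'$, where $C$ is an elliptic curve with complex multiplication by $L_0$ and $A'$ is simple of dimension $9$. Let $k\geq5$. The simple factors of $A(k,1)$ have dimension $1$ or at least $20$, so $A(k,1)\times A'$ is multiplicity-free. It has $2g=f(k,1)+18$.

Both $A(k,1)$ and $A(3,1)$ contain a curve isogenous to $C$. So the Hodge group of their product lies in the fibre product of their Hodge groups over that of $C$, and has rank at most $k+3-1$. Hence the Mumford--Tate rank of $A(k,1)\times A'$ is at most $k+3$.

\subsubsection*{Example 3: Small ranks}
One surface with quaternionic multiplication, and a product of two non-isogenous ones, give $2g=B(1)$ and $2g=B(2)$. Example~1 covers $B(4)=f(4,1)$ and $B(5)=f(5,1)$.

For $N=3$ and $N=6$, take $k=4$ and $d=N/3$, with signature $(2,2)$ at one real place and definite signature at any other. Let $H$ be the derived group of $U$, which is almost simple over $\Q$ and has rank $N$. Put $h(z)=\diag(z,z,z^{-1},z^{-1})$ in the factor $\mathrm{SU}(2,2)$. The representations $\bigotimes_i\bigwedge^{r_i}$ with all $r_i\in\{1,3\}$ are permuted by the Galois group, and $h(z)$ acts on them with eigenvalues $z^{\pm1}$. By Lemmas~\ref{lem:realise} and~\ref{lem:index}, they give a multiplicity-free variety with $2g=4\cdot8^d=B(N)$.

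\subsection{End of the proofs}

For every $N\geq1$, the examples provide a multiplicity-free complex abelian variety with $2g=B(N)$ and Mumford--Tate rank at most $N+1$.

Multiply this variety successively by elliptic curves, keeping it multiplicity-free. Each step raises the rank by at most $1$. The rank tends to infinity by the inequality of Theorem~\ref{thm:main}, so at some stage it equals $N+2$. That inequality then shows that $B(N+1)>B(N)$. Thus $B$ is strictly increasing.

By the specialisation theorem of Serre and Noot, given a complex abelian variety, there is an abelian variety over a number field with the same dimension, the same Mumford--Tate group and the same geometric endomorphism algebra (\cite[Theorem~1.7]{noot}; see also \cite[\S2.5]{lombardo}). So we may take our example to be defined over a number field.

By Deligne \cite[I, Proposition~6.2]{deligne82}, the identity component of each $G_\ell$ is contained in the Mumford--Tate group over $\Q_\ell$. So all these groups have rank at most $N+1$. None can have smaller rank, because $2g=B(N)$ and $B$ is strictly increasing. This completes the proof of Theorem~\ref{thm:main}.

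Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and Lemmas~\ref{lem:upper} and~\ref{lem:lower}, its last assertion being immediate for $n\leq7$.

For Theorem~\ref{thm:simple}, put $N=n-1$ and take the simple factor of $A(N,1)$ corresponding to $\{r_N,N-r_N\}$. It has dimension $N\binom N{r_N}$ and Mumford--Tate rank at most $n$. Specialise it to a number field as above. By Proposition~\ref{prop:reduction} and Corollary~\ref{cor:transitive}, its Mumford--Tate group and its $\ell$-adic monodromy groups all have rank exactly $n$. \qed

\end{document}
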